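\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Inapproximability Exponents for Shortest Paths on Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Inapproximability of Shortest Paths on Polymatroids}
\institute{}
\maketitle
\sloppy

\begin{abstract}
A generalized permutohedron, or base polytope of a polymatroid, is a polytope in $\mathbb{R}^n$ all of whose edge directions are differences of two standard basis vectors. Cardinal and Steiner proved that the distance between two of its vertices is NP-hard to compute when the polytope is given by $O(n)$ inequalities, and APX-hard when it is given by a submodular function oracle. We determine the best possible exponent of the approximation ratio in both models.

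For polymatroids given by at most $2n$ inequalities, we show that it is NP-hard to approximate the distance within a factor $n^{1-\varepsilon}$, for every $\varepsilon>0$. The same holds for shortest monotone paths to the optimum of a linear program.

In the oracle model, the best ratio attainable with polynomially many queries is $\Theta(n^2)$. This needs no complexity assumption and covers randomized algorithms.

On the positive side, a polymatroid with $m$ facets has diameter $O(n\log m\,(\log\log m)^2)$, which is tight up to the doubly logarithmic factors. Consequently the exponent $1$ in the first result cannot be raised, however many inequalities are allowed.
\end{abstract}

\section{Introduction}

The distance between two vertices of a polytope is the least number of edges on a path joining them. The distance to the optimum bounds the number of steps of the simplex method from below, so one would like to know how closely an efficient algorithm can approach it. For general polytopes there are strong negative answers. In particular, Livanos and Ma~\cite{LM} recently proved that distances on the perfect matching polytope of an $N$-vertex bipartite graph are NP-hard to approximate within $N^{1-\varepsilon}$. That polytope is the intersection of two matroid base polytopes. On a single matroid base polytope, in contrast, the distance between two bases $A$ and $B$ is just $|A\setminus B|$.

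This paper is about base polytopes of polymatroids, which we call \emph{polymatroids} for short. They share the greedy algorithm with matroids, and their skeletons include many familiar flip graphs, such as those on binary search trees and on acyclic orientations. A polymatroid can be presented by a list of inequalities, or by an oracle for its submodular function.

Ito et al.~\cite{Ito} showed that computing distances is NP-hard in the oracle model. Cardinal and Steiner~\cite{CS} strengthened this to APX-hardness, using hypergraphic polytopes, and Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV} raised the inapproximability factor to a logarithm of the size of the hypergraph. In the inequality model, Cardinal and Steiner proved strong NP-hardness for the intersection of a box with a hyperplane, through an equivalence with a fixed charge transportation problem. Chen, Li, and Liang~\cite{CLL} later showed that this transportation problem is APX-hard. We know of no published superconstant lower bound for polymatroids given by inequalities.

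\subsection{Our results}

Our main result, Theorem~\ref{thm:main}, concerns polymatroids in $\mathbb{R}^n$ given by at most $2n$ inequalities with small integer data. It is NP-hard to tell whether the optimum of a linear function can be reached by a monotone path of length at most $n^{\varepsilon}$, or is at distance at least $n^{1-\varepsilon}$. Thus the hardness of exact computation from~\cite{CS} becomes hardness of approximation within an almost linear factor, still with linearly many inequalities.

In the oracle model the problem is harder by a further factor of $n$. Every polymatroid has diameter at most $\binom n2$, and we show that polynomially many queries improve on the resulting trivial ratio only by a constant factor (Theorem~\ref{thm:oracle}).

Finally, we show that the two models really differ. A polymatroid with $m$ facets has diameter $O(n\log m\,(\log\log m)^2)$ (Theorem~\ref{thm:diam}). Hence in the inequality model the distance can be estimated within $n$ times a polylogarithmic factor, and for simple polymatroids within a factor $(\log m)^{1+o(1)}$.

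We leave open whether the $\log\log m$ factors can be removed. Our lower bounds are for general polymatroids, and we make no claim about the subclass of hypergraphic polytopes.

Section~\ref{sec:bg} collects the background, and Section~\ref{sec:hard} proves the main result. The other two theorems are stated in Section~\ref{sec:ratios} and proved in Sections~\ref{sec:oracle} and~\ref{sec:diam}.

\subsection{Other related works}

Exact distances are NP-hard to compute on associahedra, by Dorfer~\cite{Dorfer}, and on simple fractional knapsack polytopes, by Black and Steiner~\cite{BS}. Upper bounds on the lengths of paths on polymatroids go back to Topkis~\cite{Topkis}.

Several of our tools are borrowed. The reduction passes through the reconfiguration of words under constraints on neighboring letters. Problems of this kind were shown to be hard by Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM}, Bonsma~\cite{Bonsma}, and Wrochna~\cite{Wrochna}; we prove the gap version that we need. Replicating a gadget until a short path must leave one copy untouched is a common device, see for instance~\cite{LM}. The diameter bound follows the method of Dadush and H\"ahnle~\cite{DH}, who count the cones of the normal fan met by a randomly shifted segment. We combine it with uncrossing~\cite{EG}, heavy paths~\cite{ST}, and a recursion in the style of tree contraction~\cite{MR}.

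\section{Definitions and background}
\label{sec:bg}

Let $E$ be a set of $n$ elements, and identify $\mathbb{R}^E$ with $\mathbb{R}^n$. For $S\subseteq E$ we write $\one_S$ for the incidence vector, $x(S)=\sum_{i\in S}x_i$, and $S+i=S\cup\{i\}$. Let $[n]=\{1,\dots,n\}$. Logarithms are binary.

\subsection{Polymatroids and permutations}

For a set function $f$ on $E$ and distinct $i,j\notin S$, put
\[
\delta_f(S;i,j)=f(S+i)+f(S+j)-f(S)-f(S+i+j).
\]
The function $f$ is submodular if and only if all these \emph{defects} are nonnegative. A submodular function with $f(\emptyset)=0$ defines the polymatroid
\[
P_f=\{\mathbf{x}\in\mathbb{R}^E: x(S)\le f(S)\text{ for all }S\subseteq E,\ x(E)=f(E)\}.
\]
These are exactly the polytopes whose edge directions have the form $\mathbf{e}_i-\mathbf{e}_j$. The class is therefore closed under products and under taking faces.

For a permutation $\pi$ of $E$, let $\mathbf{v}(\pi)$ be the vector whose $i$th coordinate is $f(U+i)-f(U)$, where $U$ is the set of elements preceding $i$. A \emph{swap} exchanges two consecutive elements of $\pi$, and is \emph{effective} if it changes $\mathbf{v}(\pi)$. The following facts are standard; see~\cite{BCT,F,PRW}.

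\begin{lemma}\label{lem:basic}
Let $f$ be submodular with $f(\emptyset)=0$.
\begin{enumerate}[(a)]
\item The vertices of $P_f$ are the vectors $\mathbf{v}(\pi)$. If the entries of $\mathbf{c}$ strictly decrease along $\pi$, then $\mathbf{v}(\pi)$ is the unique maximizer of $\mathbf{c}\cdot\mathbf{x}$ on $P_f$.
\item If a swap moves $j$ ahead of $i$, and $S$ is the set of elements preceding both, then $\mathbf{v}(\pi)$ changes by $\delta_f(S;i,j)(\mathbf{e}_j-\mathbf{e}_i)$. An effective swap traverses an edge of $P_f$.
\item Every path from $\mathbf{v}(\pi)$ to $\mathbf{v}(\pi')$ is traced by a sequence of swaps leading from $\pi$ to $\pi'$, with one effective swap for each edge.
\item The diameter and the maximum degree of the skeleton are at most $\binom n2$. Given an oracle for $f$, the neighbors of a vertex can be listed in polynomial time.
\item If $x(U)$ is constant on $P_f$, then $P_f$ is the product of polymatroids on $U$ and on $E\setminus U$. A proper nonempty such $U$ exists whenever $\dim P_f<n-1$.
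\end{enumerate}
\end{lemma}

\subsection{Shortest paths on polymatroids}

We write $\dist(\mathbf{a},\mathbf{b})$ for the distance on the skeleton.

\begin{problem}[Inequality model]\label{pb:ineq}
Given a system of linear inequalities that defines a polymatroid, and two vertices $\mathbf{a},\mathbf{b}$, compute $\dist(\mathbf{a},\mathbf{b})$.
\end{problem}

\begin{problem}[Oracle model]\label{pb:oracle}
Given an evaluation oracle for a submodular function $f$, and two vertices $\mathbf{a},\mathbf{b}$ of $P_f$, compute $\dist(\mathbf{a},\mathbf{b})$.
\end{problem}

An algorithm has \emph{ratio} $\rho$ if it returns a number between $\dist(\mathbf{a},\mathbf{b})$ and $\rho\dist(\mathbf{a},\mathbf{b})$. Lower bounds for this task also apply to algorithms that return a path. A path is \emph{$\mathbf{c}$-monotone} if $\mathbf{c}\cdot\mathbf{x}$ strictly increases along it.

\section{Inapproximability on polymatroids defined by linear inequalities}
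\label{sec:hard}

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon<1/2$. Consider inputs consisting of
\begin{itemize}
\item a polymatroid $P\subset\mathbb{R}^n$, given by at most $2n$ inequalities with coefficients in $\{0,\pm1\}$ and integer right-hand sides of absolute value $O(n)$,
\item a vector $\mathbf{c}\in[n]^n$, its unique maximizer $\mathbf{b}$ on $P$, and a vertex $\mathbf{a}$ of $P$.
\end{itemize}
It is NP-hard to distinguish between the following two cases:
\begin{enumerate}[(i)]
\item there is a $\mathbf{c}$-monotone path from $\mathbf{a}$ to $\mathbf{b}$ of length at most $n^{\varepsilon}$;
\item $\dist(\mathbf{a},\mathbf{b})\ge n^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

Applying the theorem with $\varepsilon/3$ gives the following.

\begin{corollary}
Let $0<\varepsilon<1$ and assume $\mathrm{P}\ne\mathrm{NP}$. Even for at most $2n$ inequalities, Problem~\ref{pb:ineq} has no polynomial-time algorithm with ratio $n^{1-\varepsilon}$. Nor does any polynomial-time rule for choosing an improving neighbor always reach the optimum within $n^{1-\varepsilon}$ times the least possible number of improving steps.
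\end{corollary}

We reduce from the clique problem. Throughout this section, $G$ is a graph on $\nu$ vertices and $2\le k\le\nu$. We first encode the existence of a $k$-clique as the connectivity of two words. We then build a polymatroid in which each constraint on two neighboring letters is guarded by a chain of $N$ elements. Violating the constraint changes all $N$ coordinates of the chain. Since a chain only sees two letters, few inequalities are needed.

\subsection{A reconfiguration problem on words}

Put $p=k+1$ and $T=4k+5$. Every \emph{letter} has a \emph{stage} in $\{0,\dots,T\}$. There is one letter of stage $0$ and one of stage $T$. For $0<t<T$, the letters of stage $t$ are the tuples $(t,x,y,z)$ with $x,y,z\in V(G)$. We call $x$ the \emph{value}, $y$ the \emph{copy}, and $z$ the \emph{token}. For $j\in[k]$, the $j$th \emph{band} is the pair of stages $J_j=\{k+2j+1,k+2j+2\}$.

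For $i\in[p]$, a pair of letters $(u,u')$ with stages $t,t'$ is \emph{allowed at $i$} if the following conditions hold.
\begin{enumerate}
\item $t'-t\in\{0,1\}$.
\item If $0<t$ and $t'<T$, then the copy of $u'$ equals the value of $u$.
\item If $t$ and $t'$ are in the same band, then $u$ and $u'$ have the same token.
\item If $i\le k$ and $t'\in J_j$, then the token and the value of $u'$ are equal when $i=j$, and are adjacent in $G$ when $i\ne j$.
\end{enumerate}
A word $u=(u_0,\dots,u_p)$ is \emph{valid} if $(u_{i-1},u_i)$ is allowed at $i$ for all $i\in[p]$. Two valid words are \emph{connected} if one can be turned into the other through valid words, changing one letter at a time. Let $u^0$ and $u^T$ be the constant words of stages $0$ and $T$.

\begin{lemma}\label{lem:words}
\begin{enumerate}[(a)]
\item If $G$ has a $k$-clique, then there are valid words $u^1,\dots,u^{T-1}$ such that all letters of $u^t$ have stage $t$, and $(u^{t-1}_{i-1},u^t_i)$ is allowed at $i$ for all $t\in[T]$ and $i\in[p]$.
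\item If $u^0$ and $u^T$ are connected, then $G$ has a $k$-clique.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x_1,\dots,x_k$ form a clique, and set $x_{-1}=x_0=x_p=x_1$. Take $u^t_i=(t,x_i,x_{i-1},z_t)$, where $z_t=x_j$ if $t\in J_j$, and $z_t=x_1$ if $t$ is in no band.

(b) Follow a sequence of valid words from $u^0$ to $u^T$, and let $t_0\le\dots\le t_p$ denote the current stages. By condition~1, a move changes a stage by at most one. Restrict the sequence so that it ends at the first word with $t_0=3k+3$ and starts at the last earlier word with $t_0=1$. All stages now remain in $[1,T-1]$. They start below all bands and end above all bands. For $i\in[k]$, the value at position $i$ always equals the copy at position $i+1$. A move alters only one of these two letters, so this value is a constant $x_i$.

Fix a band $J_j=\{s,s+1\}$. Consider the words strictly between the first word with $t_1>s+1$ and the last earlier word with $t_k<s$. Each of them has $t_1\le s+1$ and $t_k\ge s$, and therefore has at least two positions with stage in $J_j$. Indeed, if $t_0\ge s$ we can take positions $0,1$, and if $t_p\le s+1$ we can take positions $k,p$. Otherwise both $s$ and $s+1$ occur as stages.

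The positions with stage in $J_j$ are consecutive, so they share one token. As there are always at least two of them, this token $z$ is the same in all the words considered. Each position $i\in[k]$ has its stage in $J_j$ in one of these words. By condition~4, $z=x_j$, and $z$ is adjacent to $x_i$ for all $i\ne j$. Since $j$ was arbitrary, $x_1,\dots,x_k$ form a clique.\qed
\end{proof}

\subsection{The polymatroid}

Let $N$ be a positive integer. The ground set $E$ is the disjoint union of sets $B_0,\dots,B_p$ and $W_1,\dots,W_p$. Each $W_i$ has $N$ elements. Each $B_i$ consists of a copy of the alphabet, together with two \emph{dummies} of every stage $0,\dots,T$. Dummies belong to no allowed pair. We put $q=|B_i|=O(k\nu^3)$, $W=\bigcup_iW_i$, and regard the letter $u_i$ of a word as an element of $B_i$.

For $S\subseteq E$ and $i\in[p]$, write $X=S\cap B_{i-1}$ and $Y=S\cap B_i$, and define
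\[
\varphi_i(S)=\begin{cases}
1&\text{if $X=\emptyset$ or $Y=\emptyset$},\\
0&\text{if $|X|,|Y|\in\{1,2\}$ and all pairs in $X\times Y$ are allowed at $i$},\\
-1&\text{otherwise.}
\end{cases}
\]
This function is nonincreasing in $S$. Let $r(S)=\sum_{i=0}^p\min\{|S\cap B_i|,3\}$ and $R=3(p+1)$, and set
\begin{equation}\label{eq:g}
g(S)=4pN\,r(S)\bigl(2R-r(S)\bigr)+\sum_{i=1}^p|S\cap W_i|\,\bigl(3+\varphi_i(S)\bigr).
\end{equation}
We say that $S$ \emph{saturates} $B_i$ if $|S\cap B_i|\ge3$. In that case, adding elements of $B_i$ to $S$ does not change $g$.

\begin{lemma}\label{lem:g}
The function $g$ is submodular, and every increment $g(S+e)-g(S)$ is either $0$ or at least $2$.
\end{lemma}
\begin{proof}
The increment of $w\in W_i\setminus S$ is $3+\varphi_i(S)\ge2$. It is nonincreasing in $S$, so all defects involving $w$ are nonnegative. If $e$ lies in a set $B_i$ saturated by $S$, then its increment and all its defects at $S$ vanish.

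Now let $e,e'\notin S$ lie in unsaturated sets $B_i,B_{i'}$, possibly equal. Adding $e$ raises the first term of~\eqref{eq:g} by at least $4pN$ and lowers the second by at most $2pN$. This proves the claim on increments. We have $r(S+e)=r(S+e')=r(S)+1$, while $r(S+e+e')$ is $r(S)+1$ or $r(S)+2$. In both cases the first term has defect at least $4pN$. The second has defect at least $-4pN$, since $|\varphi_j|\le1$ for all $j$.\qed
\end{proof}

We partially order $E$ as follows. The set $W$ is a chain, in which $W_1,\dots,W_p$ appear in this order. All elements of $B_i$ lie above $W_{i-1}$ and below $W_{i+2}$, whenever those sets exist. Let $\cl(U)$ be the smallest down-set containing $U$, and define
\[
f(U)=g(\cl(U)).
\]
We have $\cl(U\cup V)=\cl(U)\cup\cl(V)$ and $\cl(U\cap V)\subseteq\cl(U)\cap\cl(V)$. As $g$ is nondecreasing and submodular, so is $f$.

\begin{lemma}\label{lem:ineq}
The polymatroid $P_f$ is defined by an explicit system of at most $M:=|E|+2+(pN+1)q^6$ inequalities with coefficients in $\{0,\pm1\}$ and integer right-hand sides of absolute value $O(k^3N)$.
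\end{lemma}
\begin{proof}
Call a down-set \emph{closed} if it contains every $B_i$ that it saturates. We claim that $P_f$ is defined by
\[
\mathbf{x}\ge0,\qquad x(E)=g(E),\qquad x(S)\le g(S)\quad\text{for all closed $S$}.
\]
These constraints hold on $P_f$; nonnegativity follows because $f$ is nondecreasing. Conversely, suppose that $\mathbf{x}$ satisfies them, and let $U\subseteq E$. Add to $\cl(U)$ all sets $B_i$ that it saturates. The result $S$ is closed, because all elements of $B_i$ have the same elements below them. Hence $x(U)\le x(S)\le g(S)=f(U)$.

For a closed set $S$ there are $pN+1$ choices of $S\cap W$. Let $j$ be the number of sets $W_i$ contained in $S$. Then $B_i\subseteq S$ for $i\le j-2$, and $B_i\cap S=\emptyset$ for $i\ge j+2$. Each of the at most three other intersections $S\cap B_i$ equals $B_i$ or has size at most two, which leaves at most $q^2$ choices for it.\qed
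\end{proof}

A \emph{layout} of a word $u$ is a permutation of the form
\begin{equation}\label{eq:layout}
u_0,\quad u_1,W_1,R_0,\quad u_2,W_2,R_1,\quad\dots,\quad u_p,W_p,R_{p-1},\quad R_p,
\end{equation}
where each $W_i$ is listed in increasing order and $R_i$ lists $B_i\setminus\{u_i\}$. It is a \emph{$t$-layout} if every $R_i$ begins with its two dummies of stage $t$, in a fixed order.

Layouts are linear extensions of the partial order, so $f$ and $g$ agree on their prefixes. If $u$ is valid, then all coordinates in $W$ of the corresponding vertex equal $3$. The elements of $R_i$ after the first two have coordinate $0$, and their order does not affect the vertex. We let $\mathbf{a}$ be the vertex of a $0$-layout of $u^0$, and $\mathbf{b}$ the vertex of a $T$-layout of $u^T$.

\subsection{Bounding the distance}

\begin{lemma}\label{lem:no}
If $G$ has no $k$-clique, then $\dist(\mathbf{a},\mathbf{b})\ge N/2$.
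\end{lemma}
\begin{proof}
Suppose that a path from $\mathbf{a}$ to $\mathbf{b}$ has fewer than $N/2$ edges. Each edge changes two coordinates, so every $W_i$ has an element $w_i$ whose coordinate is $3$ along the entire path. By Lemma~\ref{lem:basic}(c), the path is traced by a sequence of swaps between the two layouts.

Let $\pi$ be a permutation in this sequence. Let $U_i$ be the set of elements preceding $w_i$, and put $S_i=\cl(U_i)$. Then
\[
3=g(\cl(U_i+w_i))-g(S_i).
\]
In particular $w_i\notin S_i$. So $w_i$ precedes $w_{i+1}$ for $i<p$, and $S_1\subseteq\dots\subseteq S_p$. Moreover, the right-hand side is $3+\varphi_i(S_i)$ plus a sum of increments of $g$. By Lemma~\ref{lem:g} this sum is $0$ or at least $2$, which forces $\varphi_i(S_i)=0$.

Put $Y_0=S_1\cap B_0$ and $Y_i=S_i\cap B_i$ for $i\in[p]$. These sets are nonempty, and $Y_{i-1}\subseteq S_i\cap B_{i-1}$. Hence
\[
Q(\pi)=Y_0\times\dots\times Y_p
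\]
is a nonempty set of valid words. Being a product, it is connected by one-letter changes.

A swap replaces each $U_i$ by a subset or a superset, and so does the same to each $Y_i$. Thus $Q(\pi)\cap Q(\pi')\ne\emptyset$ for consecutive permutations $\pi,\pi'$. The first set $Q(\pi)$ is $\{u^0\}$ and the last is $\{u^T\}$. These two words are therefore connected, contrary to Lemma~\ref{lem:words}(b).\qed
\end{proof}

We now define the objective function. Let $L_i^t$ list the letters of stage $t$ in $B_i$, and let $D_i^t$ list its two dummies of stage $t$ in their fixed order. Concatenate the lists
\[
L_0^t,\quad L_1^t,D_0^t,\quad L_2^t,D_1^t,\quad\dots,\quad L_p^t,D_{p-1}^t,\quad D_p^t
\]
for $t=T,T-1,\dots,0$, and insert each $W_i$, in increasing order, directly after $L_i^T$. Let $\mathbf{c}$ take the values $|E|,|E|-1,\dots,1$ along the resulting permutation.

This permutation arises from a $T$-layout of $u^T$ by moving elements with zero coordinate to the end. Each of its prefixes $S$ is thus contained in a prefix $S'$ of the layout with $b(S)=b(S')=f(S')\ge f(S)$. So all its prefixes are tight at $\mathbf{b}$, and $\mathbf{b}$ is the unique maximizer of $\mathbf{c}$ by Lemma~\ref{lem:basic}(a).

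\begin{lemma}\label{lem:yes}
If $G$ has a $k$-clique, then there is a $\mathbf{c}$-monotone path from $\mathbf{a}$ to $\mathbf{b}$ of length at most $15(p+1)T=O(k^2)$.
\end{lemma}
\begin{proof}
Take the words of Lemma~\ref{lem:words}(a). For each $t\in[T]$ we turn a $(t-1)$-layout of $u^{t-1}$ into a $t$-layout of $u^t$. All permutations along the way will be linear extensions, so defects may be computed with $g$. We must check that every effective swap moves the element of larger $\mathbf{c}$-weight forward.

First, in every $R_i$, move the second and then the first dummy of stage $t$ to the front of $R_i$. By saturation, only the swaps with the first two elements of $R_i$ can be effective, and these elements have smaller weight. This takes at most four effective swaps for each $i$.

Next, for $i=p,p-1,\dots,0$, move $u_i^t$ forward until it has just passed $u_i^{t-1}$, and then move $u_i^{t-1}$ back to the end of $R_i$. Apart from each other, these two letters pass only elements of
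\[
W_i,\quad R_{i-1},\quad u_{i+1}^t,\quad W_{i+1},\quad R_i,
\]
where nonexistent terms are omitted.

During a swap with an element of $W_i$, the set preceding that element meets $B_{i-1}$ in $\{u^{t-1}_{i-1}\}$ and meets $B_i$ in a nonempty subset of $\{u_i^{t-1},u_i^t\}$. So $\varphi_i$ is $0$ before and after the swap, which is therefore not effective. The same holds for $W_{i+1}$, because $(u_i^{t-1},u^t_{i+1})$ and $(u_i^t,u^t_{i+1})$ are both allowed at $i+1$. Swaps with the elements of $R_{i-1}$ or $R_i$ after the first two are not effective, by saturation.

There remain at most five elements, namely $u^t_{i+1}$ and the dummies in $D^t_{i-1}$ and $D^t_i$. Their weights are smaller than that of $u_i^t$ and larger than that of $u_i^{t-1}$. Hence step $i$ has at most eleven effective swaps, all of them improving.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $P$ be the product of $P_f$ with the standard simplex on $M$ new coordinates. It is a polymatroid in $\mathbb{R}^n$ with $n=|E|+M$, defined by at most $2M+2\le2n$ inequalities. The right-hand sides are $O(k^3N)=O(n)$ in absolute value. Extend $\mathbf{c}$ by distinct weights from $[n]$, and extend both $\mathbf{a}$ and $\mathbf{b}$ by the optimal vertex of the simplex. Lemmas~\ref{lem:no} and~\ref{lem:yes} remain true for $P$.

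For an absolute constant $C$ we have $N\le n\le\nu^CN/2$ and $15(p+1)T\le\nu^C$. Choose $N=\nu^{\lceil C/\varepsilon\rceil}$. Then $\nu^C\le n^\varepsilon$ and $N/2\ge n^{1-\varepsilon}$. The instance is constructed in polynomial time. It satisfies (i) if $G$ has a $k$-clique, and (ii) otherwise.\qed
\end{proof}

\begin{remark}
With $N=q$ and no simplex factor, the gap is between $O(k^2)$ and $\Omega(n/k)$. So a polynomial-time algorithm for Problem~\ref{pb:ineq} with any ratio $o(n)$ would detect $k$-cliques, for every fixed $k$, in polynomial time with an exponent independent of $k$.
\end{remark}

\section{Approximation ratios in the two models}
\label{sec:ratios}

\subsection{The oracle model}

\begin{theorem}\label{thm:oracle}
Let $n$ be sufficiently large, and let $q$ be an integer with $1\le q\le n^{1/3}$. Every randomized algorithm for Problem~\ref{pb:oracle} that makes at most $n^q$ queries and succeeds with probability at least $2/3$ has ratio $\Omega(n^2/q)$. Conversely, a deterministic algorithm attains ratio $n^2/q$ with $n^{O(q)}$ queries.
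\end{theorem}

For constant $q$, the best ratio is thus $\Theta(n^2)$. The proof is in Section~\ref{sec:oracle}.

\subsection{The inequality model}

A quadratic gap is impossible when the facets are few, by the next theorem, which is proved in Section~\ref{sec:diam}.

\begin{theorem}\label{thm:diam}
For $m\ge4$, every $d$-dimensional polymatroid with at most $m$ facets has diameter $O(d\log m\,(\log\log m)^2)$.
\end{theorem}

The factor $\log m$ is necessary. For $k\le2^r$, a product of $k$ permutohedra on $r$ elements has dimension $d=k(r-1)$, fewer than $4^r$ facets, and diameter $dr/2$.

\begin{corollary}\label{cor:approx}
For inputs with $m\ge4$ inequalities, Problem~\ref{pb:ineq} has a polynomial-time algorithm with ratio $O(n\log n\,(\log\log m)^2)$. For simple polymatroids, there is one with ratio $O(\log m\,(\log\log m)^2)$.
\end{corollary}
\begin{proof}
The submodular function can be evaluated by linear programming. Run a breadth-first search from $\mathbf{a}$ to depth $q=\lceil\log m/\log n\rceil$. By Lemma~\ref{lem:basic}(d), it visits at most $n^{2q}\le(mn)^2$ vertices. If it finds $\mathbf{b}$, we know the distance. Otherwise the distance exceeds $q$, and we return the bound of Theorem~\ref{thm:diam}.

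In a simple polytope, each step along an edge leaves exactly one facet. The smallest face containing $\mathbf{a}$ and $\mathbf{b}$ therefore has dimension at most $\dist(\mathbf{a},\mathbf{b})$. We compute this dimension and return the bound of Theorem~\ref{thm:diam} for that face.\qed
\end{proof}

A polymatroid has fewer than $2^n$ facets, so we may replace $m$ by $\min\{m,2^n\}$. The first ratio is then $n^{1+o(1)}$ for every $m$, and the exponent in Theorem~\ref{thm:main} is optimal. The second ratio shows that, unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{thm:main} does not extend to simple polymatroids.

\section{Proof of Theorem~\ref{thm:oracle}}
\label{sec:oracle}

For the upper bound, search from $\mathbf{a}$ to depth $q$, and return $\binom n2$ if $\mathbf{b}$ is not found. For the lower bound, we construct an instance in which two blocks $X$ and $Y$ must exchange places. This costs $|X||Y|$ edges, unless it is done behind a hidden set.

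The ground set is the disjoint union of $X$, $Y$, $Z$, and $\Gamma=\{1,2,3,4\}$, with $|X|=|Y|=N$. Fix an integer $r\ge1$ and an $r$-subset $Z_0\subseteq Z$. Let $\mathcal{H}$ be a family of $r$-subsets of $Z$ with $Z_0\notin\mathcal{H}$. Writing $\chi(\cdot)$ for the truth value of a statement, we define for $C\subseteq\Gamma$
\begin{align*}
\alpha(C)&=\chi(1\in C)+\chi(\{2,3\}\subseteq C),\\
\beta(C)&=\chi(2\in C)+\chi(\{1,4\}\subseteq C),\\
\theta(C)&=\chi(3\in C,\ 2\notin C)+\chi(4\in C,\ 1\notin C).
\end{align*}
The functions $\alpha$ and $\beta$ are nondecreasing, and so are
\begin{align*}
\alpha+\theta&=\chi(3\in C)+\chi(C\cap\{1,4\}\ne\emptyset),\\
\beta+\theta&=\chi(4\in C)+\chi(C\cap\{2,3\}\ne\emptyset).
\end{align*}

For a subset $S$ of the ground set, write $C=S\cap\Gamma$, $s=|S\cap X|$, $t=|S\cap Y|$, and $j=|S\cap(Z\cup\Gamma)|$. Put
\begin{gather*}
A(S)=\alpha(C)+\chi(|S\cap Z|\ge r),\qquad B(S)=\beta(C)+\chi(|S\cap Z|\ge r),\\
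I(S)=\begin{cases}\theta(C)&\text{if }S\cap Z\in\mathcal{H},\\ \max\{\theta(C),1\}&\text{otherwise,}\end{cases}
\end{gather*}
and define $f_{\mathcal{H}}=16N^2g-h$, where
\begin{align*}
g(S)&=|C|(4-|C|)+\sum_{i=r-1}^{r+5}\min\{j,i\},\\
h(S)&=NsA(S)+NtB(S)+st\,I(S).
\end{align*}
Adding a large multiple of $|S|$ would make $f_{\mathcal{H}}$ nondecreasing, and would only translate the polytope.

\begin{lemma}\label{lem:osub}
The function $f_{\mathcal{H}}$ is submodular. For $z\in Z$ and $e\in Z\cup\Gamma$, its defect at $(S;z,e)$ vanishes unless $r-2\le j\le r+4$.
\end{lemma}
\begin{proof}
The functions $A$ and $B$ are nondecreasing. We claim that $A+I$ is too. For the addition of an element of $\Gamma$, this holds because $\alpha+\theta$ and $\alpha+1$ are nondecreasing. The addition of an element of $Z$ can lower $I$ only by one, and only if $|S\cap Z|$ becomes $r$, in which case $A$ rises by one. The same argument applies to $B+I$.

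The increment of $f_{\mathcal{H}}$ for an element of $X$ is
\begin{equation}\label{eq:incx}
-NA-tI=-(N-t)A-t(A+I),
\end{equation}
and for an element of $Y$ it is
\begin{equation}\label{eq:incy}
-NB-sI=-(N-s)B-s(B+I).
\end{equation}
Both are nonincreasing in $S$. So all defects involving $X\cup Y$ are nonnegative.

For the remaining pairs, note that $g$ is submodular, and that all defects of $h$ are at most $16N^2$, since $0\le h\le8N^2$. For two elements of $\Gamma$, the defect of $g$ is at least $2$. For $z\in Z$ and $e\in Z\cup\Gamma$, it is $1$ if $r-2\le j\le r+4$, and $0$ otherwise. The defect of $h$ for such a pair can be nonzero only if $r-2\le|S\cap Z|\le r$, which places $j$ in this range.\qed
\end{proof}

Let $\mathbf{a}$ and $\mathbf{b}$ be the vertices of the permutations
\[
Z_0,\ 1,3,X,Y,2,4,\ Z\setminus Z_0\qquad\text{and}\qquad Z_0,\ 2,4,Y,X,1,3,\ Z\setminus Z_0,
\]
with a fixed order inside each set. No prefix of either permutation meets $Z$ in a member of $\mathcal{H}$, so $\mathbf{a}$ and $\mathbf{b}$ do not depend on $\mathcal{H}$.

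\begin{lemma}\label{lem:ogap}
If $\mathcal{H}=\emptyset$, then $\dist(\mathbf{a},\mathbf{b})\ge N^2$. Otherwise, $\dist(\mathbf{a},\mathbf{b})\le28r+4$.
\end{lemma}
\begin{proof}
For $x\in X$ and $y\in Y$, the defect at $(S;x,y)$ is $I(S)$. If $\mathcal{H}=\emptyset$, it is always positive. Any sequence of swaps between the two permutations exchanges all $N^2$ such pairs, so the first claim follows from Lemma~\ref{lem:basic}(c).

Now let $H\in\mathcal{H}$. Move the elements of $H\setminus Z_0$ to the front, one at a time, and then move those of $Z_0\setminus H$ to the end. While one of them passes $X\cup Y$, we have $C=\{1,3\}$ and $|S\cap Z|\ge r$. Since $\theta(\{1,3\})=1$, the values $A,B,I$ stay constant, and these swaps are not effective. By Lemma~\ref{lem:osub}, each moving element causes at most seven effective swaps, for a total of at most $14r$.

The part of $Z$ at the front is now $H$, so $I=\theta$ in the middle of the permutation. Rearrange the middle as follows:
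\begin{align*}
13XY24&\to1X32Y4\to1X23Y4\to12XY34\to12YX34\\
&\to21YX43\to2Y14X3\to2Y41X3\to24YX13.
\end{align*}
This uses four swaps within $\Gamma$. No other swap is effective. For the exchange of $X$ and $Y$, this is because $\theta(\{1,2\})=0$. For the swaps between $\Gamma$ and $X\cup Y$, it follows from~\eqref{eq:incx} and~\eqref{eq:incy}, since in each row below the relevant function equals $1$ on all three sets.
\[
\begin{array}{c|c|c|c}
\ \text{block}\ &\ \text{other block}\ &\text{successive sets }C&\ \text{relevant function}\ \\\hline
X&t=0&\{1,3\},\{1\},\{1,2\}&\alpha\\
Y&s=N&\ \{1,3\},\{1,2,3\},\{1,2\}\ &\beta+\theta\\
Y&s=0&\{1,2\},\{2\},\{2,4\}&\beta\\
X&t=N&\{1,2\},\{1,2,4\},\{2,4\}&\alpha+\theta
\end{array}
\]
Finally, undo the moves of the elements of $Z$ in reverse order. As $\theta(\{2,4\})=1$, this again takes at most $14r$ effective swaps.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:oracle}]
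It remains to prove the lower bound. Take $N=\lfloor n/4\rfloor$, $|Z|=n-2N-4$, and $r=2q$. For large $n$,
\[
\binom{|Z|}{r}\ge\Bigl(\frac{n^{2/3}}5\Bigr)^{2q}\ge10n^q.
\]
Let $H$ be a uniformly random $r$-subset of $Z$ other than $Z_0$. The functions $f_\emptyset$ and $f_{\{H\}}$ differ only on sets $S$ with $S\cap Z=H$. For any fixed choice of its random bits, an algorithm with at most $n^q$ queries therefore runs identically on both with probability at least $8/9$. By Lemma~\ref{lem:ogap}, an algorithm with ratio below $N^2/(28r+4)$ would return a number below $N^2$ with probability at most $1/3$ on $f_\emptyset$, and at least $2/3$ on $f_{\{H\}}$. This is a contradiction.\qed
\end{proof}

\begin{remark}
Let $\mathcal{H}$ be the family of $r$-cliques of a graph on $Z\setminus Z_0$, and let $N$ be a large power of $|Z|$. Then Lemma~\ref{lem:ogap} shows that ratio $n^{2-\varepsilon}$ is NP-hard to attain when the function is given by a circuit.
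\end{remark}

\section{Proof of Theorem~\ref{thm:diam}}
\label{sec:diam}

Dimensions and diameters add up in products. By Lemma~\ref{lem:basic}(e), we may therefore assume that $P=P_f\subset\mathbb{R}^E$ has dimension $d=n-1\ge1$. In particular $n\le m$. Each facet is then defined by $x(F)\le f(F)$ for a unique set $F$, which we call a \emph{facet set}.

We first reduce to simple polymatroids, whose vertices are described by directed trees. We then walk to a vertex whose tree has only short directed paths. Finally, we join any two such vertices through a random vertex.

\subsection{Reduction to trees}

For a directed tree $T$ on $E$ and an arc $e=(u,v)$, let $F_e$ be the vertex set of the component of $T-e$ containing $u$. Put
\[
C_T=\{\mathbf{y}:y_u\ge y_v\text{ for all arcs }(u,v)\}=\mathbb{R}\one_E+\sum_{e}\mathbb{R}_{\ge0}\one_{F_e}.
\]
In a simple polymatroid of dimension $n-1$, the normal cone of each vertex has the form $C_T$, and the sets $F_e$ are the facet sets that are tight at this vertex~\cite{PRW}.

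\begin{lemma}\label{lem:simple}
There is a simple polymatroid $P'\subset\mathbb{R}^E$ of dimension $n-1$, with at most $m$ facets, whose diameter is at least that of $P$.
\end{lemma}
\begin{proof}
Number the proper nonempty subsets of $E$ as $S_1,S_2,\dots$. For a sufficiently small $\eta>0$, define $P'$ by $x(E)=f(E)$ and
\[
x(S_i)\le f'(S_i):=f(S_i)-\eta+\eta^2|S_i|(n-|S_i|)+\eta^{2+i}.
\]
As usual for a lexicographic perturbation, $P'$ has dimension $n-1$, exactly $n-1$ inequalities are tight at each vertex, and the normal fan of $P'$ refines that of $P$. So its diameter is at least that of $P$.

Let $S$ be a proper nonempty set that is not a facet set of $P$. By linear programming duality,
\[
\one_S=\mu\one_E+\sum_F\mu_F\one_F\quad\text{and}\quad f(S)=\mu f(E)+\sum_F\mu_Ff(F),
\]
where $F$ runs over the facet sets of $P$ and $\mu_F\ge0$. Take $F$ with $\mu_F>0$. As $F\ne S$, there are $i\in S$ and $j\notin S$ such that $i\notin F$ or $j\in F$. Comparing these two coordinates gives $\sum_F\mu_F>1$. For small $\eta$, the inequality for $S$ is therefore strict on $P'$. Hence $P'$ has at most $m$ facets.

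Two sets \emph{cross} if they divide $E$ into four nonempty parts. For crossing $S,S'$, the term in $\eta^2$ ensures that $f'(S)+f'(S')>f'(S\cap S')+f'(S\cup S')$. So the $n-1$ sets tight at a vertex of $P'$ are pairwise noncrossing. By the tree representation of Edmonds and Giles~\cite{EG}, there are a directed tree with $n-1$ arcs and a map from $E$ to its nodes, such that these sets are the preimages of the tail sides of the arcs. Their incidence vectors span $\mathbb{R}^E$ together with $\one_E$, so the map is injective, and hence bijective. The normal cone thus has the form $C_T$. It follows that all edge directions have the form $\mathbf{e}_u-\mathbf{e}_v$.\qed
\end{proof}

From now on we assume that $P$ is simple, and identify its vertices with their trees. To \emph{release} some arcs of $T$ means to pass to the face on which the sets $F_e$ of all other arcs stay tight. Let $U_1,U_2,\dots$ be the vertex sets of the components of the spanning forest formed by the released arcs. Each $x(U_i)$ is constant on the face. The face is therefore a product of simple polymatroids on the sets $U_i$, of dimensions $|U_i|-1$, each with at most $m$ facets. Moving within the face replaces the subtree on $U_i$ by the tree of a vertex of the $i$th factor. Every other arc keeps its set $F_e$. It thus joins the same two components in the same direction, although its endpoints may move within them.

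\subsection{Reaching a tree of small height}

The \emph{height} of a directed tree is the largest number of arcs on a directed path.

\begin{lemma}\label{lem:flatten}
Every vertex of $P$ is within distance $O(d\log m)$ of a vertex of height $O(\log^2m)$.
\end{lemma}
\begin{proof}
Let $w=\lceil6\log m\rceil\ge12$. We show by induction on $d$ that $5dw$ steps suffice to reach height at most $44w(1+\log_{10/9}d)$.

Call an arc \emph{big} if both of its sides have more than $20w$ nodes. If there is no big arc, then the height is at most $40w$ and we are done. Otherwise the big arcs form a subtree with at most $n/(20w+1)\le d/(20w)$ leaves. This subtree splits into at most $d/(10w)$ paths whose inner nodes have degree two in it. Cut these paths into \emph{segments} of exactly $w+1$ arcs, with at most $d/10$ \emph{leftover} arcs in total.

Consider a segment, and let $U$ be the set of its $w$ inner nodes. At most $m2^{0.82w}<2^w$ subsets of $U$ are within Hamming distance $w/4$ of a set $F\cap U$ with $F$ a facet set. Choose $S\subseteq U$ not among them. Release the arcs inside $U$, and move in at most $\binom w2$ steps to a vertex of this face that maximizes $x(S)$.

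In the new tree, consider the path that begins and ends with the two end arcs of the segment, and call it the \emph{route} of the segment. Suppose that the route is directed. No arc inside $U$ leads from $U\setminus S$ to $S$, so $S$ meets the inner nodes of the route in an initial part. Hence some arc $e$ of the route has a set $F_e$ that agrees with $S$ on all these nodes. By the choice of $S$, a directed route therefore has fewer than $3w/4$ inner nodes, and so at most $0.8(w+1)$ arcs.

The sets $U$ of different segments are disjoint. We treat all segments in this way, using at most $dw/2$ steps. The leftover arcs and the routes now form a subtree, the \emph{core}, and every node is within distance $21w$ of it. Call an arc \emph{active} if it is a leftover arc or lies on a directed route. There are at most $0.9d$ active arcs. Release them, and apply induction to each factor of positive dimension. In total we have used at most $dw/2+5\cdot0.9dw=5dw$ steps.

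These last moves only rearrange the components formed by the active arcs. Every node thus remains within distance $21w$ of the core. A route that was not directed is still not directed, and its inner nodes still have degree two in the core. A directed path has at most $42w$ arcs outside the core. Its part inside the core cannot contain such a route entirely, so it meets these routes only at its two ends, in at most $2w$ arcs. The remaining arcs lie in a single factor, of dimension at most $0.9d$. The bound on the height follows.\qed
\end{proof}

\subsection{The walls of the normal fan}

Let $\boldsymbol{\xi}\in\mathbb{R}^E$ have independent coordinates with the triangular density $\max\{0,1-|t|\}$. For $\mathbf{z}\in\mathbb{R}^E$, let $\rho_{\mathbf{z}}$ be the density of $\mathbf{z}+\boldsymbol{\xi}$. It is Lipschitz, log-concave, and compactly supported.

For a vertex $T$ and an arc $e=(u,v)$ of $T$, the \emph{wall} of $(T,e)$ is the facet $y_u=y_v$ of $C_T$. Let $\sigma_{\mathbf{z}}(T,e)$ be the integral of $\rho_{\mathbf{z}}$ over this wall, with respect to Lebesgue measure on the coordinates other than $y_u$.

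\begin{lemma}\label{lem:walls}
For every $\mathbf{z}$, we have $\sum_T\sum_{e\in T}\sigma_{\mathbf{z}}(T,e)=O(n\log m\log\log m)$.
\end{lemma}
\begin{proof}
Let $\mathbf{y}=\mathbf{z}+\boldsymbol{\xi}$, and let $T$ be the almost surely unique vertex with $\mathbf{y}\in C_T$. By continuity, $\rho_{\mathbf{z}}$ vanishes on every cone of probability zero. For the other cones put $\lambda_e=\sigma_{\mathbf{z}}(T,e)/\int_{C_T}\rho_{\mathbf{z}}$. We have to bound $\Ex\sum_{e\in T}\lambda_e$.

For $e=(u,v)$ and $t\ge0$, we have
\[
\Pr[y_u-y_v\ge t\mid T]=\frac{\int_{C_T}\rho_{\mathbf{z}}(\mathbf{x}+t\one_{F_e})\,d\mathbf{x}}{\int_{C_T}\rho_{\mathbf{z}}(\mathbf{x})\,d\mathbf{x}}.
\]
This function of $t$ has right derivative $-\lambda_e$ at $0$. It is log-concave, since marginals of log-concave functions are log-concave~\cite{Prekopa}. So it is at most $\exp(-\lambda_et)$, and
\begin{equation}\label{eq:gap}
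\Ex[y_u-y_v\mid T]\le1/\lambda_e.
\end{equation}
Put $\psi_j=\operatorname{sign}(\xi_j)/(1-|\xi_j|)$, the negative logarithmic derivative of the triangular density. Differentiating under the integral gives
\begin{equation}\label{eq:flow}
\lambda_e=\sum_{j\in F_e}\Ex[\psi_j\mid T]=-\sum_{j\notin F_e}\Ex[\psi_j\mid T],
\end{equation}
where the second equality holds because $C_T$ is invariant under translation along $\one_E$. The variables $\psi_j$ are independent and symmetric. They satisfy $\Ex|\psi_j|=2$, and $\Ex[|\psi_j|\chi(|\psi_j|>t)]=2/t$ for $t\ge1$.

Let $\mathcal{D}$ consist of the facet sets, their complements, and $\emptyset$. Put $\ell=\lceil\log(n(2m+1)^2)\rceil=O(\log m)$. The \emph{spread} of a set $K\subseteq E$ is $\max_{j\in K}y_j-\min_{j\in K}y_j$. Define
\begin{align*}
Z_1&=\max_{A,K}\ \frac{\ell}{|A|\cdot\operatorname{spread}(K)},\\
Z_2&=\max_{\emptyset\ne D\in\mathcal{D}}\ \frac1{\sqrt\ell\,|D|^{3/4}}\Bigl|\sum_{j\in D}\psi_j\,\chi(|\psi_j|\le|D|^{1/4})\Bigr|.
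\end{align*}
Here $A$ ranges over the differences of two members of $\mathcal{D}$, and $K$ over the $(\ell+1)$-subsets of $A$. We set $Z_1=0$ if there is no such pair.

\begin{claim}
$\Ex Z_1=O(1)$ and $\Ex Z_2=O(1)$.
\end{claim}

Indeed, each $y_j$ has density at most $1$. Choosing $A$, the lowest element of $K$, and the other $\ell$ elements of $K$, we obtain
\[
\Pr[Z_1>t]\le\sum_{A:|A|>\ell}|A|\binom{|A|}{\ell}\Bigl(\frac{\ell}{|A|t}\Bigr)^\ell\le(2m+1)^2n(3/t)^\ell\le(6/t)^\ell.
\]
Hoeffding's inequality gives $\Pr[Z_2>t]\le4m\exp(-t^2\ell/2)\le2^\ell\exp(-t^2\ell/2)$. Integrating these tails proves the claim.

Root $T$ at a fixed element. For a non-root node $v$, let $D(v)\in\mathcal{D}$ be the node set of its subtree, and let $\lambda(v)=\lambda_e$ for the arc $e$ joining $v$ to its parent. For each inner node choose a child with a largest subtree; this partitions the nodes into \emph{heavy paths}. Let $v=v_0,v_1,\dots$ be the heavy path descending from $v$, and put
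\[
A(v)=D(v)\setminus D(v_{\ell+1}),
\]
with $A(v)=D(v)$ if $v_{\ell+1}$ does not exist. Each element lies in $A(v)$ for at most $\ell+1$ nodes $v$ of any one heavy path.

We have two bounds on $\lambda(v)$. The first is
\begin{equation}\label{eq:local}
\lambda(v)\le\sum_{j\in A(v)}\Ex\bigl[|\psi_j|+Z_1\bigm|T\bigr].
\end{equation}
To prove it, let $\kappa=\lambda(v)-\sum_{j\in A(v)}\Ex[|\psi_j|\mid T]$, and assume $\kappa>0$. By~\eqref{eq:flow}, the node $v_{\ell+1}$ exists, and $\lambda(v_i)\ge\kappa$ for $1\le i\le\ell$. By~\eqref{eq:gap}, the spread of $\{v_0,\dots,v_\ell\}\subseteq A(v)$ has conditional expectation at most $\ell/\kappa$. Thus $\Ex[1/Z_1\mid T]\le|A(v)|/\kappa$. Jensen's inequality yields $\kappa\le|A(v)|\,\Ex[Z_1\mid T]$, as required.

The second bound follows directly from~\eqref{eq:flow} and the definition of $Z_2$. For $1\le s\le|D(v)|$,
\begin{equation}\label{eq:global}
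\lambda(v)\le\sum_{j\in D(v)}\Ex\bigl[\sqrt\ell\,s^{-1/4}Z_2+|\psi_j|\chi(|\psi_j|>s^{1/4})\bigm|T\bigr].
\end{equation}

Call $v$ \emph{wide} if $|D(v)|\ge\ell^4$ and $|A(v)|\ge|D(v)|^{7/8}$, and \emph{narrow} otherwise.

For narrow nodes we use~\eqref{eq:local}. Fix an element $j$, and let $v,v'$ be narrow nodes on different heavy paths with $j\in A(v)\cap A(v')$, where $v'$ is an ancestor of $v$. Then $D(v)$ lies in a subtree that branches off the heavy path of $v'$. Hence $D(v)\subseteq A(v')$ and $|D(v')|\ge2|D(v)|$. If $|D(v')|\ge\ell^4$, then also $|D(v')|\ge|D(v)|^{8/7}$. So the narrow nodes $v$ with $j\in A(v)$ lie on $O(\log\ell+\log\log n)=O(\log\ell)$ heavy paths, and there are $O(\ell\log\ell)$ of them. The expected sum of $\lambda(v)$ over all narrow nodes is therefore $O(n\ell\log\ell)$.

For wide nodes we use~\eqref{eq:global}. Fix $s=2^i\ell^4$ with $i\ge0$, and consider the wide nodes with $s\le|D(v)|<2s$. Those whose subtree contains a given element $j$ lie on one heavy path. Their sets $A(v)$ have size at least $s^{7/8}$ and lie in a common set of size less than $2s$. So there are at most $2(\ell+1)s^{1/8}$ of them. The expected contribution of this range is at most
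\[
n\cdot2(\ell+1)s^{1/8}\cdot O(\sqrt\ell\,s^{-1/4})=O(n\ell\,2^{-i/8}).
\]
These contributions sum to $O(n\ell)$, which completes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:diam}]
By Lemma~\ref{lem:flatten}, it suffices to connect two vertices $T_1,T_2$ of height at most $h=O(\log^2m)$. Let $c_j\in\{0,\dots,h\}$ be the length of a longest directed path of $T_1$ starting at $j$. Then $c_u\ge c_v+1$ for each arc $(u,v)$ of $T_1$, so $\boldsymbol{\xi}+2\mathbf{c}$ almost surely lies in the interior of $C_{T_1}$.

Consider the segment $\{\boldsymbol{\xi}+\tau\mathbf{c}:0\le\tau\le2\}$. Almost surely it meets the hyperplanes $y_u=y_v$ transversally and one at a time. The cones that it visits then give a path on $P$ from the maximizer of $\boldsymbol{\xi}$ to $T_1$.

The segment meets the wall of $(T,e)$, with $e=(u,v)$, exactly when $\boldsymbol{\xi}=\mathbf{y}-\tau\mathbf{c}$ for some $\mathbf{y}$ in the wall and some $\tau\in[0,2]$. By a change of variables, this has probability
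\[
\int_0^2|c_u-c_v|\,\sigma_{\tau\mathbf{c}}(T,e)\,d\tau.
\]
We have $|c_u-c_v|\le h$. Since $|\xi_u-\xi_v|\le2$, the integrand also vanishes unless $|c_u-c_v|\le2/\tau$. By Lemma~\ref{lem:walls}, the expected length of the path is at most
\[
O(n\log m\log\log m)\int_0^2\min\{h,2/\tau\}\,d\tau=O(n\log m\,(\log\log m)^2).
\]
The same bound holds for $T_2$ with the same $\boldsymbol{\xi}$. For some outcome of $\boldsymbol{\xi}$, the two paths together therefore connect $T_1$ and $T_2$ with $O(d\log m\,(\log\log m)^2)$ edges.\qed
\end{proof}

\end{document}
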